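\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Rigidity of the exact solutions of the extended $(2+1)$-dimensional Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cao, He and Mihalache proposed several families of exact solutions of an extended $(2+1)$-dimensional [$(2+1)d$] Boussinesq equation with parameters $\alpha,\alpha_1,\alpha_2,\alpha_3$. First, we determine the form of all its meromorphic solutions on $\CC^3$ when $\alpha(\alpha+4)\neq0$, with no Ansatz and no growth assumption. Such a solution is either (i) constant along a fixed direction of space-time, or (ii) a polynomial of degree at most two in $x$ plus at most one double pole. In particular, every entire solution of the Hirota bilinear equation gives a field that is affine in $x$ or comes from an integrable equation in at most two variables. Second, we obtain necessary and sufficient conditions for the validity of the $N$-soliton, breather and semi-rational formulas of every order. Third, we identify all regular rational solutions with those of the classical Boussinesq equation, and find all possible lump velocities and line rogue wave directions. The main theorem also covers Johnson's two-dimensional Boussinesq equation for water waves.
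\end{abstract}

\section{Introduction}

Exact solutions are a principal source of information about nonlinear evolution equations [NLEEs]. For integrable models such as the Korteweg--de Vries [KdV] and Kadomtsev--Petviashvili [KP] equations, the Hirota bilinear method produces solitons and breathers of every order \cite{Hirota,Satsuma}. Their long wave limits give lumps and rogue waves [RWs] \cite{AS,SA}. The same method is often applied to multidimensional NLEEs that have a bilinear form but are not integrable, and there its scope is much less clear.

A basic integrable example is the classical Boussinesq equation for shallow water waves. Its rational solutions were studied by Clarkson and Dowie \cite{CD}. Yang and Yang \cite{YY} constructed its RWs of arbitrary order, and Liu, Wei and Yang \cite{LWY} determined the possible degrees of their tau functions. Johnson \cite{Johnson} introduced a $(2+1)d$ version for water waves and found solitary, two-soliton and resonant solutions. Pekcan \cite{Pekcan} computed the three-soliton condition for two-parameter extensions of the KP and Boussinesq equations. It holds identically only when a discriminant vanishes, and otherwise it constrains the wave vectors. Later work on $(2+1)d$ Boussinesq equations includes multiple RWs obtained from a polynomial Ansatz \cite{LZ} and Lie symmetry reductions \cite{GO}.

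Starting from an integrable equation of Zhu \cite{Zhu}, Cao, He and Mihalache \cite{CHM} considered
\begin{equation}\label{eq}
U_{tt}+\alpha U_{yt}-\alpha U_{yy}+\alpha_1\epsilon U_{xy}+\alpha_2\epsilon(U^2)_{xx}+\alpha_3\epsilon^2U_{xxxx}=0,\qquad \epsilon^2=\pm1 ,
\end{equation}
where we always assume $\alpha_2\alpha_3\ne0$. Zhu's equation has $\alpha=-4$. (The first term is printed as $U_{xx}$ in Ref.~\cite{CHM}, but the bilinear form and dispersion relation used there correspond to $U_{tt}$.) They gave formulas for $N$-solitons, breathers, first-order lumps and line RWs, and hybrids of a lump with a soliton or a breather.

These studies of $(2+1)d$ equations look for solutions of a prescribed form. This leaves open which other solutions exist. For instance, can any polynomial, exponential polynomial or theta function describe a wave that really depends on three variables?

In this paper, we answer this question. We prove that for $\alpha(\alpha+4)\neq0$, \emph{every solution of eq.~\eqref{eq} that is meromorphic on $\CC^3$ is either constant along a fixed direction, or is a polynomial of degree at most two in $x$ plus at most one double pole} (Theorem~\ref{main}). For solutions that come from an entire tau function, the second alternative reduces to functions affine in $x$ (Theorem~\ref{tau}). We know of no earlier result of this kind for a non-integrable $(2+1)d$ Boussinesq equation. It lets us decide exactly when the formulas of Ref.~\cite{CHM}, and their analogues of any order, give solutions. Some of the patterns displayed there turn out not to occur at the stated value $\alpha=-1$.

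Our starting point is the Painlev\'e expansion of Weiss, Tabor and Carnevale \cite{WTC}, which forces the polar surfaces to be developable. Weiss \cite{Weiss} found a constraint of the same type for the multidimensional sine-Gordon equation, and relations among poles go back to Airault, McKean and Moser \cite{AMM}. The new part is the passage from this local constraint to a global classification.

The paper is arranged as follows. Meromorphic solutions are treated in sect.~\ref{s2}. Solitons, breathers, RWs and lumps are discussed in sect.~\ref{s3}, and semi-rational solutions in sect.~\ref{s4}. Section~\ref{s5} contains a summary.

\section{Meromorphic solutions of the extended $(2+1)d$ Boussinesq equation}\label{s2}

In this section, we determine the polar set of a meromorphic solution and then recover the form of the solution from it. Standard facts on analytic sets \cite{Chirka} are used freely.

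\subsection{The normal form and the Laurent expansion}

We set
\[
\beta=\alpha_3\epsilon^2,\qquad \gamma=\alpha_1\epsilon,\qquad \Delta=\alpha^2+4\alpha,\qquad U=\frac{3\alpha_3\epsilon}{\alpha_2}\,u ,
\]
and write $\bx=(x,y,t)$ and $\partial_\be=\be\cdot\nabla$ for $\be\in\CC^3$. The dot product is bilinear. Equation \eqref{eq} becomes
\begin{equation}\label{equ}
\beta\left[u_{xxxx}+3(u^2)_{xx}\right]+q(\nabla)u=0,\qquad q(P,Q,\Omega)=\Omega^2+\alpha Q\Omega-\alpha Q^2+\gamma PQ .
\end{equation}
Throughout this section $\Delta\ne0$. Then
\[
q=\Big(\Omega+\frac{\alpha}{2}Q\Big)^2-\frac{\Delta}{4}\Big(Q-\frac{2\gamma}{\Delta}P\Big)^2+\frac{\gamma^2}{\Delta}P^2 .
\]
Hence $\beta^{-1}q(\nabla)=L_+L_-+c\,\partial_x^2$, where $c=\gamma^2/(\beta\Delta)$ and $\partial_x,L_+,L_-$ are independent constant vector fields. We pass to the complex linear coordinates dual to these fields, call them $x,y,t$ again, and write $u$ for $u+c/6$. This gives
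\begin{equation}\label{nf}
u_{xxxx}+3(u^2)_{xx}+u_{yt}=0 .
\end{equation}
The new $y,t$ are linear forms in the old $y,t$, and the new $x$ differs from the old one by such a form.

Let $u$ be a solution of eq.~\eqref{nf} that is meromorphic on $\CC^3$. A line parallel to the $x$-axis, or a union of such lines, is called \emph{vertical}. The polar set of $u$ is a locally finite union of irreducible surfaces. The vertical ones form a set $\CC\times Z$, and we denote the union of the others by $S$. A \emph{sheet} is a graph $x=\psi(y,t)$ of a holomorphic function that is contained in $S$. A point of a component of $S$ is \emph{regular} if it lies on a sheet contained in that component. The regular points contain an open dense subset of each component.

\begin{lemma}\label{laurent}
Near a generic point of a sheet, with $\xi=x-\psi(y,t)$, we have
\begin{equation}\label{ab}
u=-\frac{2}{\xi^2}+a+b\,\xi+O(\xi^2),\qquad a=-\frac16\psi_y\psi_t,\qquad b=-\frac16\psi_{yt},
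\end{equation}
and
\begin{equation}\label{MA}
\psi_{yy}\psi_{tt}-\psi_{yt}^2=0 .
\end{equation}
\end{lemma}

\begin{proof}
In the variables $(\xi,y,t)$, the operator $\partial_y\partial_t$ becomes
\[
\partial_y\partial_t-\psi_y\partial_t\partial_\xi-\psi_t\partial_y\partial_\xi-\psi_{yt}\partial_\xi+\psi_y\psi_t\partial_\xi^2 .
\]
If $u$ has a pole of order $k\geq1$, the three terms of eq.~\eqref{nf} have poles of orders $k+4$, $2k+2$ and at most $k+2$. Thus $k=2$. Write $u=\sum_{j\ge-2}u_j(y,t)\xi^j$, with $u_0=a$ and $u_1=b$. The coefficients of $\xi^{-6},\dots,\xi^{-3}$ give successively
\[
u_{-2}=-2,\qquad u_{-1}=0,\qquad 72a+12\psi_y\psi_t=0,\qquad 24b+4\psi_{yt}=0 .
\]
The coefficient of $\xi^0$ is
\[
24u_4+6(-4u_4+2au_2+b^2)+a_{yt}-\psi_yb_t-\psi_tb_y-\psi_{yt}b+2\psi_y\psi_tu_2 .
\]
Here $u_4$ and $u_2$ cancel, and the rest equals $\frac16(\psi_{yt}^2-\psi_{yy}\psi_{tt})$.
\end{proof}

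\subsection{The separation of poles}

We next show that a sheet with bounded gradient cannot approach another sheet too quickly. The statement is phrased so as to cover crossings, cuspidal edges and vertices of cones, including those that lie in $\CC\times Z$.

\begin{lemma}\label{sep}
Let $(y,t)=\pi(\tau,\sigma)$ be holomorphic near $(0,\sigma_0)$ and locally biholomorphic for $\tau\ne0$. Suppose that, for an integer $\nu\ge1$, the fields $\tau^\nu\partial_y$ and $\tau^\nu\partial_t$ are combinations of $\tau\partial_\tau$ and $\partial_\sigma$ with holomorphic coefficients. Let $\psi_1\not\equiv\psi_2$ be holomorphic functions of $(\tau,\sigma)$ such that $(\psi_j,\pi)\in S$. If $\partial_y\psi_1$ and $\partial_t\psi_1$ extend holomorphically to $\tau=0$, then $\psi_2-\psi_1$ is not divisible by $\tau^\nu$.
\end{lemma}

\begin{proof}
Assume that it is divisible. The hypotheses and this assumption persist if we move $\sigma_0$ slightly, or replace $\tau$ by $\tau^l$ and $\nu$ by $l\nu$.

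Regard $u$ as a meromorphic function of $(x,\tau,\sigma)$ near $(\psi_1(0,\sigma_0),0,\sigma_0)$. For generic $\sigma_0$, its denominator can be taken to be a power of $\tau$ times a Weierstrass polynomial in $x$. After moving $\sigma_0$ again, the discriminant of the square-free part of this polynomial has no zeros with $\tau\ne0$. After replacing $\tau$ by a power, all its roots are holomorphic in $(\tau,\sigma)$. Lemma~\ref{laurent} then gives
\[
u=-\sum_{j=1}^n\frac{2}{(x-\psi_j)^2}+\tau^{-K}\varphi(x,\tau,\sigma),\qquad n\ge2,
\]
with $\varphi$ holomorphic and the $\psi_j$ distinct. We may assume that each $\psi_j-\psi_1$, $j\geq 2$, is a power of $\tau$ times a unit. Let $m\ge\nu$ be the largest exponent that occurs.

Put $x=\psi_1+\tau^mz$ and $W=\tau^{2m}u$. Then
\[
W=-\frac2{z^2}-\sum_{j\ge2}\frac{2}{(z-z_j)^2}+E,\qquad z_j=\frac{\psi_j-\psi_1}{\tau^m}.
\]
All the functions $1/z_j$ are holomorphic, and at least one is nonzero at $\tau=0$. The function $E$ is a Laurent series in $\tau$, with finitely many negative powers, whose coefficients are polynomials in $z$. By eq.~\eqref{ab},
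\[
E|_{z=0}=2\sum_{j\ge2}z_j^{-2}-\frac{\tau^{2m}}6\,\partial_y\psi_1\,\partial_t\psi_1 ,
\]
so $E|_{z=0}$ contains no negative powers of $\tau$.

At fixed $x$ we have $\partial_yz=-\tau^{-m}\partial_y\psi_1-mz\,\tau^{-1}\partial_y\tau$, and similarly for $\partial_t z$. Since $m\ge\nu$, each of $\partial_y,\partial_t$, written in the variables $(z,\tau,\sigma)$, lowers the order in $\tau$ by at most $m$. Let $k\le0$ be the order of $W$ in $\tau$. Multiplying eq.~\eqref{nf} by $\tau^{6m}$, we get
\[
W_{zzzz}+3(W^2)_{zz}=-\tau^{6m}\partial_y\partial_t(\tau^{-2m}W)=O(\tau^{k+2m}).
\]
If $k<0$, the leading coefficient of $W$ is a nonzero polynomial $E_k(z)$, and the terms of order $2k$ give $(E_k^2)_{zz}=0$. So $E_k$ is independent of $z$. This is impossible, because $E_k(0)=0$.

Hence $k=0$. The function $W_0=W|_{\tau=0}$ is rational in $z$, has at least two poles, and satisfies $W_0''+3W_0^2=\lambda z+\mu$. Comparing degrees shows that $W_0$ is bounded at infinity and $\lambda=0$. The first nonconstant term of its expansion at infinity then forces $W_0(\infty)=0$, so $\mu=0$. Therefore $W_0'^2+2W_0^3=0$, and $W_0=-2(z-z_0)^{-2}$. This function has only one pole, a contradiction.
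\end{proof}

We record two consequences.

\medskip\noindent\textbf{(S1)} \emph{Distinct components of $S$ have no common regular point.}

Otherwise two different sheets meet along a curve. Near a smooth point of its projection, take local coordinates $(\tau,\sigma)$ in which the projection is $\tau=0$. This contradicts Lemma~\ref{sep} with $\nu=1$.

\medskip\noindent\textbf{(S2)} \emph{Take any point as the origin. If the zero set of a square-free homogeneous polynomial $G$ lies in $S$, then $\deg_xG\le1$.}

Otherwise $G(x,\sigma,1)$ has two distinct holomorphic roots $\chi_1,\chi_2$ near a generic $\sigma_0$. Take $\pi=(\tau\sigma,\tau)$ and $\psi_j=\tau\chi_j(\sigma)$. Then $\tau\partial_y=\partial_\sigma$ and $\tau\partial_t=\tau\partial_\tau-\sigma\partial_\sigma$, and the gradient of $\psi_1$ is $(\chi_1',\chi_1-\sigma\chi_1')$. This again contradicts Lemma~\ref{sep} with $\nu=1$.

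\subsection{The polar surfaces}

A \emph{cylinder} will mean a surface invariant under all translations along some vector $\be\ne0$. Planes are included.

\begin{lemma}\label{polar}
One of the following holds.
\begin{itemize}
\item[(a)] $S$ is invariant under all translations along some $\be\ne0$. (It may be empty.)
\item[(b)] After a translation, $S$ consists of finitely many cones $x=\psi(y,t)+c_j$, where the $c_j$ are constants and $\psi$ is rational, homogeneous of degree one and not linear.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: each component is a cylinder or a cone.} We follow the classical description of developable surfaces. Let $S_1$ be a component that is not a plane. By eq.~\eqref{MA}, after exchanging $y$ and $t$ if necessary, it contains a sheet with $\psi_{yy}\neq0$. Use $p=\psi_y$ and $t$ as coordinates, and put $\phi=py-\psi$. Then
\[
\phi_p=y,\qquad \phi_{tt}=(\psi_{yt}^2-\psi_{yy}\psi_{tt})/\psi_{yy}=0 .
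\]
So $\phi=g(p)t+h(p)$, and the sheet is given by
\begin{equation}\label{ruled}
y=g'(p)t+h'(p),\qquad x=py-g(p)t-h(p),\qquad dx=p\,dy-g(p)\,dt .
\end{equation}
By the identity theorem, these points lie in $S_1$ for all $t\in\CC$ and all $p$ in a small disc.

If $g''\equiv0$, the lines $p=\mathrm{const}$ have the constant direction $(pg'-g,g',1)$. Being irreducible, $S_1$ is then a cylinder. Otherwise we shrink the disc so that $g''\ne0$. Then $y_p=g''(p)\,(t-t_*(p))$, where $t_*=-h''/g''$.

Suppose that $t_*'(p_0)\neq0$ for some $p_0$. At $(p_0,t_*(p_0))$ we have $y_p=0$ and $y_{pp}\ne0$. By the Morse lemma with a parameter, the $(p,t)$-plane has local coordinates $(\tau,\sigma)$ in which
\[
y=y_*(\sigma)+\tau^2,\qquad t=\sigma .
\]
This map satisfies the hypothesis of Lemma~\ref{sep} with $\nu=2$. Let $\psi_1=x(\tau,\sigma)$ and $\psi_2=x(-\tau,\sigma)$. By eq.~\eqref{ruled}, the gradient of $\psi_1$ is $(p,-g(p))$, which is holomorphic, and
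\[
\partial_\tau(\psi_1-\psi_2)=2\tau\,[p(\tau,\sigma)-p(-\tau,\sigma)] .
\]
Since $p_\tau\ne0$, the difference $\psi_1-\psi_2$ has order exactly three in $\tau$. This contradicts Lemma~\ref{sep}.

So $t_*$ is constant. Then $x_p=y_p=0$ on $t=t_*$, and all the lines \eqref{ruled} pass through one point, which we take as the origin. The irreducible surface $S_1$ is invariant under dilations. By Chow's theorem it is the zero set of an irreducible homogeneous polynomial $G$ of degree $d\ge2$. By (S2),
\begin{equation}\label{cone}
G=G_1(y,t)\,x-G_0(y,t),
\end{equation}
with $G_0,G_1$ coprime. Below, a \emph{cone} means a surface of this type. It contains the vertical line through its vertex, and all its other points are regular.

\emph{Step 2: if there is no cone, then (a) holds.} If all components are planes, they are parallel by (S1). Otherwise let $S_1$ be a nonplanar cylinder with direction $\be_1$. Suppose that some component $S_2$, with direction $\be_2$, is not invariant along $\be_1$. Let $\zeta$ be a nonzero linear form vanishing on $\be_1$ and $\be_2$. It is nonconstant on both $S_1$ and $S_2$.

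We claim that $\zeta(S_1)$ is dense in $\CC$. Write $S_1=\{\Phi(\zeta,z)=0\}$, where $\Phi$ is entire and $(\zeta,z)$ are linear coordinates on $\CC^3/\CC\be_1$. Suppose that $\Phi(\zeta,\cdot)$ has no zeros for $\zeta$ in a disc. The set $\{\zeta:\Phi(\zeta,0)\ne0\}$ then has discrete complement and is connected. On it, let $\varrho(\zeta)$ be the radius of convergence of the Taylor series of $1/\Phi(\zeta,\cdot)$ at $0$. By Hartogs' theorem, $-\log\varrho$ is subharmonic or identically $-\infty$ \cite[Ch.~II]{Hormander}. It equals $-\infty$ on a disc, hence everywhere. So $\zeta(S_1)$ is discrete, which is false. This proves the claim.

The values of $\zeta$ at regular points of $S_2$ contain an open set. By the claim, some plane $\zeta=\mathrm{const}$ contains a regular point of $S_1$ and a regular point of $S_2$. The lines through these points with directions $\be_1$ and $\be_2$ lie in that plane, so they meet. They consist of regular points, which contradicts (S1).

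\emph{Step 3: if there is a cone, then (b) holds.} Let $\Gamma$ be a cone $x=\psi(y,t)$ with vertex $0$, and let $\ell$ be any line through $0$. Projecting the irreducible curve $\{G=0\}\subset\mathbb P^2$, of degree $d\geq2$, from the point $\ell$ gives the following fact.
\begin{itemize}
\item[$(*)$] All but finitely many planes through $\ell$ contain a non-vertical generator of $\Gamma$ other than $\ell$. If $\ell\not\subset\Gamma$, all but finitely many contain at least two.
\end{itemize}

Suppose that a component $S'$ is a cylinder with direction $\be$, and take $\ell=\CC\be$. By (S2), $S'$ is not a plane through $0$. So it has a regular point outside $\ell$ and outside the exceptional planes in $(*)$. The line through this point parallel to $\ell$ meets a non-vertical generator of $\Gamma$ away from $0$. This contradicts (S1).

Hence every other component $\Gamma'$ is a cone. Its vertex is not $0$, by (S2). Let $\ell$ join the two vertices. If $\ell\not\subset\Gamma$, a generic plane through $\ell$ contains two non-vertical generators of $\Gamma$ and one of $\Gamma'$, all different from $\ell$. One of the first two is not parallel to the third, and meets it at a point outside $\ell$. This contradicts (S1). So $\ell\subset\Gamma$, and by symmetry $\ell\subset\Gamma'$. Now (S1) forces $\ell$ to be vertical.

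Thus $\Gamma'$ is given by $x=c'+\hat\psi(y,t)$, where $c'\ne0$ and $\hat\psi$ is homogeneous of degree one. By (S1), the function $\psi-\hat\psi$ omits the value $c'$ wherever both terms are holomorphic. By homogeneity it vanishes identically. Finally, all these cones contain the $x$-axis, so local finiteness shows that there are finitely many.
\end{proof}

We note that in case (b)
\begin{equation}\label{notentire}
\psi_{yt}\ \text{is not an entire function.}
\end{equation}
Indeed, it is homogeneous of degree $-1$, so it would vanish if it were entire. Euler's relations $y\psi_{yy}+t\psi_{yt}=y\psi_{yt}+t\psi_{tt}=0$ would then make $\psi$ linear.

\subsection{The traveling wave property}

To pass from the poles to the solution without a growth assumption, we use a standard iteration.

\begin{lemma}\label{iter}
Let $k,K\geq1$, and let $m\ge0$ be a bounded function on $[0,\rho]$. If
\[
m(s)^{k+1}\le\Lambda\,\delta^{-K}m(s+\delta)^k\qquad(0\le s<s+\delta\le\rho),
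\]
then $m(0)\le2^{K(k+1)}\Lambda\rho^{-K}$.
\end{lemma}

\begin{proof}
Put $m_n=m(\rho-2^{-n}\rho)$ and $\vartheta=k/(k+1)$. Then
\[
m_n\le\big(\Lambda\rho^{-K}2^{K(n+1)}\big)^{1/(k+1)}\,m_{n+1}^{\vartheta}.
\]
Iterate, using $\sum\vartheta^n=k+1$, $\sum(n+1)\vartheta^n=(k+1)^2$ and $\limsup m_n^{\vartheta^n}\le1$.
\end{proof}

Let $\cD$ be a small bidisc in the $(y,t)$-plane that avoids $Z$. Let $\cD_s$ be the closed concentric bidisc of radius $s$, and choose $0<\rho\le1$ with $\cD_{2\rho}\subset\cD$. For $v$ holomorphic on $\CC\times\cD$, put
\[
m_{v,r}(s)=\max\Big\{1,\ \max_{|x|\le r+s,\ (y,t)\in\cD_{\rho+s}}|v|\Big\},\qquad Iv=\int_0^x\!\!\int_0^{x'}v\,dx''dx' .
\]
If $m_{v,r}$ satisfies the inequality of Lemma~\ref{iter} with $\Lambda=O(r^2)$ as $r\to\infty$, then $m_{v,r}(0)=O(r^2)$. In that case $v$ is a polynomial in $x$ of degree at most two.

\begin{lemma}\label{finite}
Suppose that $u=R+E$ on $\CC\times\cD$, where $R=-2\sum_{j=1}^n(x-\psi_j)^{-2}$, $n\geq0$, and $\psi_j(y,t)$ and $E$ are holomorphic. Then $E$ is a polynomial in $x$ of degree at most two.
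\end{lemma}

\begin{proof}
By eq.~\eqref{nf}, the function
\[
u_{xx}+3u^2+IE_{yt}+2\sum_j\partial_y\partial_t\log(x-\psi_j)
\]
is affine in $x$, with holomorphic coefficients. Therefore $3E^2=-E_{xx}-6RE-IE_{yt}+O(|x|)$ for large $|x|$, uniformly on $\cD_{2\rho}$. Cauchy's estimates and the maximum principle give, for large $r$,
\[
m_{E,r}(s)^2\le\mathrm{const}\cdot r^2\delta^{-2}\,m_{E,r}(s+\delta).
\]
Lemma~\ref{iter} applies.
\end{proof}

We can now state the main result in the original variables.

\begin{theorem}\label{main}
Let $\alpha(\alpha+4)\ne0$, and let $U=(3\alpha_3\epsilon/\alpha_2)\,u$ be a solution of eq.~\eqref{eq} that is meromorphic on $\CC^3$. Then at least one of the following holds.
\begin{itemize}
\item[(i)] $\partial_\be u=0$ for some constant vector $\be\ne0$.
\item[(ii)] There are meromorphic functions $A,B,C,\psi$ of $(y,t)$ such that
\[
u=Ax^2+Bx+C\qquad\text{or}\qquad u=Ax^2+Bx+C-\frac{2}{(x-\psi)^2}.
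\]
\end{itemize}
\end{theorem}

\begin{proof}
Both alternatives are preserved by the passage to eq.~\eqref{nf}, so we work with that equation. It suffices to prove (ii) on some $\CC\times\cD$. Indeed, if there is no pole, then $u_{xxx}\equiv0$ on $\CC^3$. If there is one, then $\psi=x+5u_{xxx}/u_{xxxx}$ extends meromorphically, and the identity theorem applies. We distinguish the two cases of Lemma~\ref{polar}.

\emph{Case (a).} Assume that $v=\partial_\be u\not\equiv0$. On each sheet $\partial_\be(x-\psi)=0$, and this expression does not depend on $x$. By eq.~\eqref{ab}, $v$ has no poles along $S$, so it is holomorphic on $\CC\times\cD$. It satisfies $v_{xxxx}+6(uv)_{xx}+v_{yt}=0$. Hence
\[
g:=6uv=-v_{xx}-Iv_{yt}+g_1(y,t)\,x+g_0(y,t),
\]
where $g_0,g_1$ are holomorphic after $\cD$ is replaced by a smaller bidisc. Differentiating $6u=g/v$ along $\be$ eliminates $u$:
\[
6v^3=v\,\partial_\be g-g\,\partial_\be v .
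\]
Cauchy's estimates now give
\[
m_{v,r}(s)^3\le\mathrm{const}\cdot r^2\delta^{-3}\,m_{v,r}(s+\delta)^2 .
\]
By Lemma~\ref{iter}, $v$ is a polynomial in $x$. So is $g$, and $u=g/(6v)$ is rational in $x$.

On a smaller bidisc, Lemmas~\ref{laurent} and \ref{finite} give $u=R+Ax^2+Bx+C$ with $n$ distinct poles. Since $\partial_\be R=0$, we have $v=\partial_\be(Ax^2+Bx+C)$. Since $uv$ has no poles, $v$ has a zero of order at least two at each pole of $u$. Thus $n\le1$, which is (ii). Moreover,
\begin{equation}\label{Anonzero}
A\not\equiv0\quad\text{if } n=1 .
\end{equation}

\emph{Case (b).} Choose $\cD$ away from the poles of $\psi$, and put $\xi=x-\psi$. Lemma~\ref{finite} gives
\[
u=-\sum_{j=1}^n\frac2{(\xi-c_j)^2}+E_2\xi^2+E_1\xi+E_0,\qquad E_i=E_i(y,t).
\]
By eq.~\eqref{ab}, the coefficients $a$ and $b$ are the same at all the poles. Expanding at $\xi=c_j$ shows that, for every $j$, the functions
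\[
b-2E_2c_j-E_1\qquad\text{and}\qquad a-E_2c_j^2-E_1c_j-E_0
\]
are constant. Suppose that $n\ge2$, and subtract the relations for $j=1$ and $j=2$. The first shows that $E_2$ is constant, and the second then shows that $E_1$ is constant. So $\psi_{yt}=-6b$ is constant, contrary to \eqref{notentire}. Hence $n=1$.
\end{proof}

Alternative (ii) cannot be omitted. For example,
\[
u=-\frac{2}{x^2}-\frac{x^2}{36\,yt}
\]
solves eq.~\eqref{nf} and is not constant along any direction. This solution has vertical poles, which cannot occur in the Hirota method. There one sets
\begin{equation}\label{bil}
u=2(\log f)_{xx},\qquad \cP(D_x,D_y,D_t)\,f\cdot f=0,\qquad \cP=\beta P^4+q(P,Q,\Omega),
\end{equation}
and a factor of $f$ that is independent of $x$ does not contribute to $u$.

\begin{theorem}\label{tau}
Let $\alpha(\alpha+4)\neq0$, and let $f\not\equiv0$ be entire on $\CC^3$. Suppose that $u=2(\log f)_{xx}$ solves eq.~\eqref{equ}, as it does when $f$ solves the bilinear equation. Then either $\partial_\be u=0$ for some $\be\ne0$, or $u_{xx}=0$.
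\end{theorem}

\begin{proof}
We work with eq.~\eqref{nf} and assume that (i) fails. Then (ii) holds. Neither $u$ nor $(x-\psi)^{-2}$ has a vertical polar component, so $A,B,C$ are entire. The coefficient of $x^2$ in eq.~\eqref{nf} at $x=\infty$ gives $A_{yt}+36A^2=0$. Apply Lemma~\ref{iter}, with $k=1$, $K=2$ and $\Lambda=1/36$, to the maximum of $|A|$ on the bidisc of radius $s$ about any point. Letting $\rho\to\infty$ gives $A=0$.

Suppose that the pole is present. Case (a) is excluded by \eqref{Anonzero}. In case (b), $\psi_{yt}=-6b=-6B$ is entire, contrary to \eqref{notentire}. Hence $u=Bx+C$.
\end{proof}

Suppose that (i) holds and $u_x\not\equiv0$. Then $u$ depends only on two linear forms, which can be chosen as $X=x+X_0(y,t)$ and $T=T(y,t)$. Equation \eqref{equ} reduces to
\begin{equation}\label{red}
u_{XXXX}+3(u^2)_{XX}+d_0u_{XX}+d_1u_{XT}+d_2u_{TT}=0
\end{equation}
with constants $d_0,d_1,d_2$. Up to a linear change of variables and a constant shift of $u$, this is the classical Boussinesq equation if $d_2\ne0$, and the $X$-derivative of the KdV equation if $d_2=0\ne d_1$. If $d_1=d_2=0$, it integrates to an ordinary differential equation of Weierstrass or first Painlev\'e type.

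If $u$ is also real for real $(x,y,t)$, then $\be$ can be replaced by its real or imaginary part. So $u$ is either a pattern $u(x-v_1t,y-v_2t)$ in rigid motion, or a line wave $u(x+\lambda y,t)$.

\section{Breather and rogue wave solutions of the extended $(2+1)d$ Boussinesq equation}\label{s3}

In this section, we apply these results first to solitons and breathers, and then to rational solutions.

Let $k_s=(P_s,Q_s,\Omega_s)\in\CC^3$, $1\le s\le N$, satisfy
\begin{equation}\label{nonres}
P_s\ne0,\qquad\cP(k_s)=0,\qquad\cP(k_r\pm k_s)\ne0\quad(r\ne s).
\end{equation}
With $\eta_s=k_s\cdot\bx+\eta_s^0$, Hirota's $N$-soliton expression is
\begin{equation}\label{Nsol}
f=\sum_{\mu\in\{0,1\}^N}\ \prod_{r<s}A_{rs}^{\mu_r\mu_s}\,e^{\sum_s\mu_s\eta_s},\qquad
A_{rs}=-\frac{\cP(k_r-k_s)}{\cP(k_r+k_s)}=1-\frac{12\beta P_r^2P_s^2}{\cP(k_r+k_s)} .
\end{equation}
Breathers correspond to complex conjugate pairs of wave vectors. The next lemma allows polynomial coefficients, which will be needed in sect.~\ref{s4}.

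\begin{lemma}\label{vectors}
Let $\Delta\ne0$, let \eqref{nonres} hold, and let $l_1,\dots,l_M\in\CC^3$, $M\ge0$, have first component $1$. Let
\[
f=\sum_{\mu\in\{0,1\}^N}p_\mu(\bx)\,e^{\sum_s\mu_sk_s\cdot\bx},
\]
where each $p_\mu$ is a polynomial whose highest homogeneous part is a nonzero multiple of $\prod_j(l_j\cdot\bx)$. If $2(\log f)_{xx}$ solves eq.~\eqref{equ}, then all the $l_j$ and $k_s$ lie in one plane through the origin.
\end{lemma}

\begin{proof}
In both alternatives of Theorem~\ref{tau}, there is $\be\ne0$ with $\partial_\be^2\partial_x^2\log f=0$.

Multiplying $f$ by $e^{-k_s\cdot\bx}$ preserves its form and replaces $k_s$ by $-k_s$. So we may assume that $\mathrm{Re}(\omega P_s)>0$ for all $s$, with a fixed $\omega\in\CC$. Then we can expand formally
\[
\log f=\log p_0+\sum_k\rho_k(\bx)\,e^{k\cdot\bx},
\]
where $k$ runs over the nonempty sums of the $k_s$, with repetitions allowed. Each $k$ is such a sum in finitely many ways, so $\rho_k$ is rational. Distinct exponentials are linearly independent over the rational functions. Hence the exponential polynomial $f^4\partial_\be^2\partial_x^2\log f$ vanishes as a formal series, and $\partial_\be^2\partial_x^2$ annihilates each term of the expansion.

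For $\log p_0$, the highest homogeneous part gives $\sum_j(l_j\cdot\be)^2(l_j\cdot\bx)^{-4}=0$. Proportional vectors $l_j$ are equal, so $l_j\cdot\be=0$ for all $j$.

Suppose that $k_s\cdot\be\ne0$ for some $s$, and choose such an $s$ with $\mathrm{Re}(\omega P_s)$ minimal. Then $k_s$ is not a sum of two or more of the wave vectors. Hence $\rho_{k_s}=p_\mu/p_0$, where $\mu$ is the $s$-th unit vector. As $x\to\infty$, this function tends to a nonzero constant and its derivatives tend to zero. It follows that $(k_s\cdot\be)^2P_s^2=0$, a contradiction.
\end{proof}

\begin{theorem}\label{sol}
Assume \eqref{nonres}, and fix any phases $\eta_s^0$. Formula \eqref{Nsol} gives a solution of eq.~\eqref{eq} if and only if $\alpha(\alpha+4)=0$ or the vectors $k_1,\dots,k_N$ span a space of dimension at most two.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{vectors} with $M=0$.

For sufficiency, let $\Pi$ be the span of the wave vectors. In both cases there are linear forms $L_1,L_2$ on $\Pi$ with $q|_\Pi=L_1^2+PL_2$. If $\Delta=0$, take $L_1=\Omega+\alpha Q/2$ and $L_2=\gamma Q$. If $\dim\Pi\le2$, write $q|_\Pi$ in coordinates of which one is $P$. The linear map $\iota=(P,L_1,L_2)$ then satisfies $\cP|_\Pi=\cP_{\rm KP}\circ\iota$, where
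\[
\cP_{\rm KP}(P,L_1,L_2)=\beta P^4+L_1^2+PL_2
\]
is the symbol of the bilinear KP equation.

For this symbol, expression \eqref{Nsol} solves the bilinear equation for all phases and all wave vectors on $\cP_{\rm KP}=0$ with $P\ne0$ for which it is defined \cite{Satsuma,Hirota}. (The identity is algebraic, so it also holds for complex data.) Regarding $f$ as a function of $\eta_1,\dots,\eta_N$, we get
\[
\cP\Big(\sum_sk_sD_{\eta_s}\Big)f\cdot f=\cP_{\rm KP}\Big(\sum_s\iota(k_s)D_{\eta_s}\Big)f\cdot f=0 .\qedhere
\]
\end{proof}

For $N=3$, this agrees with the three-soliton condition of Ref.~\cite{Pekcan}. As an example, take the values $\alpha=-1$, $\gamma=1$, $\beta=-1$ used in Ref.~\cite{CHM}, and the independent vectors
\[
k_1=(1,0,1),\qquad k_2=(1,0,-1),\qquad k_3=(1,-2,-1).
\]
All $A_{rs}$ equal $\frac14$. We have $\cP(k_1+k_2+k_3)=-84$, and changing any one sign gives the value $4$. The coefficient of $e^{\eta_1+\eta_2+\eta_3}$ in the bilinear equation is therefore $2(3-\frac{84}{64})=\frac{27}{8}\ne0$.

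A line breather has wave vectors $k,\bar k$ with $P,Q$ purely imaginary and $\mathrm{Re}\,\Omega\ne0$. These already span a plane $Q=\lambda P$. So for $\Delta\ne0$, formula \eqref{Nsol} cannot combine line breathers of different directions. This applies to the crossing line breathers with $\lambda=-2$ and $\lambda=\frac12$ displayed in Ref.~\cite{CHM} for $\alpha=-1$.

\medskip
We turn to rational solutions. For the rest of this section, $\epsilon=1$, the parameters are real, and $\Delta\ne0$. A nonzero real rational solution is called \emph{regular} if its reduced denominator has no real zero and it tends to $0$ as $x\to\infty$ for generic $(y,t)$. We write $q(k,k')$ for the symmetric bilinear form with $q(k,k)=q(k)$.

\begin{theorem}\label{rat}
The regular rational solutions of eq.~\eqref{eq} are exactly the functions
\begin{equation}\label{ratsol}
U=\frac{6\alpha_3}{\alpha_2}\,\partial_x^2\log F(k\cdot\bx,\ k'\cdot\bx),
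\end{equation}
where $k,k'\in\RR^3$ have first components $\kappa>0$ and $0$, respectively, and satisfy
\begin{equation}\label{frame}
q(k)=q(k')=-\beta\kappa^4,\qquad q(k,k')=0,
\end{equation}
and where $F(X,T)$ is a nonconstant real polynomial without real zeros such that
\begin{equation}\label{bous}
(D_X^4-D_X^2-D_T^2)\,F\cdot F=0 .
\end{equation}
\end{theorem}

\begin{proof}
Conditions \eqref{frame} give $\cP(kD_X+k'D_T)=\beta\kappa^4(D_X^4-D_X^2-D_T^2)$. So \eqref{ratsol} is a solution. It is nonzero, because a nonconstant polynomial in $T$ alone does not solve eq.~\eqref{bous}. Hence it is regular.

Conversely, let $U$ be regular. In alternative (ii) of Theorem~\ref{main}, decay would give $u=-2(x-\psi)^{-2}$ with $\psi$ real, which has real poles. So (i) holds with a real $\be$, and $u$ solves eq.~\eqref{red} with real $X,T$ and $d_i$. By Lemma~\ref{laurent},
\[
u=-\sum_j\frac{2}{(X-\psi_j(T))^2}=2(\log F)_{XX},
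\]
where $F$ is the product of the distinct real irreducible factors of the denominator that involve $X$. Let $F_0(T)$ be the leading coefficient of $F$ in $X$, and put $w=2\log(F/F_0)$. Integrating eq.~\eqref{red} twice from $X=\infty$, we obtain
\begin{equation}\label{pot}
u_{XX}+3u^2+d_0w_{XX}+d_1w_{XT}+d_2w_{TT}=0 .
\end{equation}

For all but finitely many real $T$, the $\psi_j$ are finite and distinct, and they form nonreal conjugate pairs. We have
\[
w_{TT}=-2\sum_j\left[\frac{\psi_j''}{X-\psi_j}+\frac{\psi_j'^2}{(X-\psi_j)^2}\right].
\]
Taking the principal value integral of eq.~\eqref{pot} over $X\in\RR$ gives
\begin{equation}\label{convex}
3\int_\RR u^2\,dX+4\pi d_2H''(T)=0,\qquad H(T)=\sum_{\mathrm{Im}\,\psi_j>0}\mathrm{Im}\,\psi_j(T).
\end{equation}
In particular, $d_2\ne0$. By eq.~\eqref{pot}, $(\log F_0)''$ is then a polynomial divided by a power of $F$. Since $F$ has no factor depending only on $T$, the coefficient $F_0$ is constant. Therefore $H$ is positive and real analytic on all of $\RR$. It cannot be strictly concave, so eq.~\eqref{convex} shows that $d_2<0$ and that $H$ is strictly convex.

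Adding a real multiple of $T$ to $X$, we arrange that $d_1=0$. This does not change $H$. Let $F^*$ be the highest homogeneous part of $F$. The terms of degree $-2$ in eq.~\eqref{pot} give
\[
(d_0\partial_X^2+d_2\partial_T^2)\log F^*=0 .
\]
So each complex linear factor of $F^*$ is proportional to some $X-\varsigma T$ with $d_0+d_2\varsigma^2=0$. The ratios $\psi_j/T$ tend to these numbers $\varsigma$ as $T\to\pm\infty$. If $d_0\ge0$, they are real, and $H=o(|T|)$ in both directions. This is impossible for a strictly convex function. Hence $d_0=-\kappa^2<0$.

Finally, replace $X$ by $\kappa X$ and $T$ by $\kappa^2T/\sqrt{-d_2}$. Equation \eqref{pot} becomes eq.~\eqref{bous}, and the gradients $k,k'$ of the new variables satisfy \eqref{frame}.
\end{proof}

In the final variables, $F^*$ is a multiple of a power of $X^2+T^2$, so $u=O((X^2+T^2)^{-1})$. Two known results on eq.~\eqref{bous} now apply. Liu, Wei and Yang \cite{LWY} proved that a real, nonsingular rational solution with this decay has $\deg F=n(n+1)$ for some $n\ge1$. Yang and Yang \cite[Theorem~1]{YY} constructed positive polynomial solutions of every order $n$ as $n\times n$ Gram determinants, in the variables $X/\sqrt3$ and $T/\sqrt3$. The first-order polynomial is $F=X^2+T^2+3$.

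It remains to solve \eqref{frame}. Let $\Pi$ be the real plane of wave vectors orthogonal to $\be$, and recall that $\be$ is not vertical. A basis of $\Pi$ satisfying \eqref{frame} exists if and only if $\beta q$ is negative definite on $\Pi$. Indeed, in that case we choose $k'$ on the line $P=0$, choose $k$ orthogonal to it with respect to $q$, and scale both. The plane $\Pi$ contains a nonzero vector with $Q=0$, on which $q=\Omega^2\ge0$. So the condition is that $\alpha_3<0$ and that $q$ is positive definite on $\Pi$. There are two cases.

\medskip\noindent\textbf{Case 1 (RWs):} If $\be=(-\lambda,1,0)$, then $Q=\lambda P$ on $\Pi$, and
\[
q|_\Pi=\Big(\Omega+\frac{\alpha\lambda}2P\Big)^2+\frac14(4\alpha_1\lambda-\Delta\lambda^2)P^2 .
\]
Thus line RWs along $x+\lambda y=\mathrm{const}$ exist if and only if
\begin{equation}\label{RW}
\alpha_3<0,\qquad 4\alpha_1\lambda-\Delta\lambda^2>0,
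\end{equation}
and then they exist in every order. They are given by eq.~\eqref{ratsol} with
\[
k\cdot\bx=\kappa\Big(x+\lambda y-\frac{\alpha\lambda}2t\Big),\qquad k'\cdot\bx=\pm\kappa^2\sqrt{|\alpha_3|}\,t,\qquad\kappa^2=\frac{4\alpha_1\lambda-\Delta\lambda^2}{4|\alpha_3|} .
\]
They tend to zero uniformly as $t\to\pm\infty$.

\medskip\noindent\textbf{Case 2 (Lump solutions):} If $\be=(v_1,v_2,1)$, then $\Omega=-v_1P-v_2Q$ on $\Pi$, and
\[
q|_\Pi=v_1^2P^2+\big[v_1(2v_2-\alpha)+\alpha_1\big]PQ+\frac14\big[(2v_2-\alpha)^2-\Delta\big]Q^2 .
\]
Thus lumps with velocity $(v_1,v_2)$ exist if and only if
\begin{equation}\label{lump}
\alpha_3<0,\qquad\Delta v_1^2+2\alpha_1v_1(2v_2-\alpha)+\alpha_1^2<0,
\end{equation}
and then they exist in every order. All the peaks of such a solution move with this one velocity.

\medskip
By \eqref{RW} and \eqref{lump}, regular rational solutions exist if and only if $\alpha_3<0$ and either $\alpha_1\ne0$ or $-4<\alpha<0$. None of them describes a collision of lumps, and none is localized in all three variables.

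\section{Semi-rational solutions of the extended $(2+1)d$ Boussinesq equation}\label{s4}

In this section, we treat the long wave limits of \eqref{Nsol}, with any number $M\geq1$ of rational factors and any number $N\ge0$ of exponentials. The value of $\Delta$ is arbitrary again.

Let the $k_s$ satisfy \eqref{nonres}. Let $l_1,\dots,l_M$ have first component $1$ and satisfy $q(l_j)=0$. Assuming that the denominators do not vanish, put
\[
\theta_j=l_j\cdot\bx+\theta_j^0,\qquad a_{ij}=-\frac{6\beta}{q(l_i,l_j)}\quad(i\neq j),\qquad b_{js}=-\frac{6\beta P_s^2}{q(l_j,k_s)+2\beta P_s^3}.
\]
Define
\[
\Theta(\theta_1,\dots,\theta_M)=\sum_{\mathcal M}\ \prod_{\{i,j\}\in\mathcal M}a_{ij}\prod_{j\ \text{unpaired}}\theta_j ,
\]
where $\mathcal M$ runs over all sets of disjoint pairs in $\{1,\dots,M\}$, including the empty set. The semi-rational expression is
\begin{equation}\label{semi}
f=\sum_{\mu\in\{0,1\}^N}\Theta\Big(\theta_1+\sum_s\mu_sb_{1s},\ \dots,\ \theta_M+\sum_s\mu_sb_{Ms}\Big)\prod_{r<s}A_{rs}^{\mu_r\mu_s}\,e^{\sum_s\mu_s\eta_s}.
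\end{equation}
The hybrids considered in Ref.~\cite{CHM} correspond to $(M,N)=(2,1)$ and $(2,2)$.

\begin{theorem}\label{hyb}
Fix any phases $\theta_j^0$ and $\eta_s^0$. Formula \eqref{semi} gives a solution of eq.~\eqref{eq} if and only if $\alpha(\alpha+4)=0$ or the vectors $l_1,\dots,l_M,k_1,\dots,k_N$ span a space of dimension at most two.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{vectors}.

For sufficiency, define $\iota$ on the span of all the vectors, as in the proof of Theorem~\ref{sol}. It preserves $A_{rs}$, $a_{ij}$ and $b_{js}$. It is therefore enough to check that \eqref{semi} solves the bilinear KP equation for all phases. This is the long wave limit of Refs.~\cite{AS,SA}, which we recall.

In KP coordinates, add to the $k_s$ the $M$ wave vectors $h\,l_j-(0,0,\beta h^3)$, which lie on $\cP_{\rm KP}=0$. Give them the phases $i\pi+h\theta_j^0$. As $h\to0$, the new interaction coefficients in \eqref{Nsol} are $1+h^2a_{ij}+O(h^3)$ and $1+hb_{js}+O(h^2)$. For fixed $\mu$, the sum over the new indices is
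\[
\sum_{n\in\{0,1\}^M}\ \prod_j(-z_j)^{n_j}\prod_{i<j}\Big(1+n_in_j\big[h^2a_{ij}+O(h^3)\big]\Big),\qquad
z_j=1+h\Big(\theta_j+\sum_s\mu_sb_{js}\Big)+O(h^2).
\]
Expand the second product as a sum over graphs on $\{1,\dots,M\}$. A graph with $e$ edges covering $v$ vertices contributes $O(h^{2e+M-v})$, since each uncovered vertex gives a factor $1-z_j$. We have $2e\ge v$, with equality exactly when the edges are disjoint. Dividing by $(-h)^M$ and letting $h\to0$ therefore gives \eqref{semi}, locally uniformly.
\end{proof}

Let $\Delta\ne0$, with real parameters and $\epsilon=1$. A lump with velocity $(v_1,v_2)$ has $l_2=\bar l_1$, and these two vectors span the plane $\Omega+v_1P+v_2Q=0$. By Theorem~\ref{hyb}, it can be combined with solitons and breathers through \eqref{semi} exactly when
\[
\Omega_s+v_1P_s+v_2Q_s=0\qquad\text{for all }s.
\]
So a lump may travel along the crest of a soliton, as in one of the two lump--soliton patterns of Ref.~\cite{CHM}. It cannot pass through the soliton, as in the other. Nor can it be combined with a growing and decaying line breather, for which $P_s,Q_s$ are purely imaginary and $\mathrm{Re}\,\Omega_s\ne0$. These last two hybrids require $\alpha=0$ or $\alpha=-4$. For other values of $\alpha$, Theorem~\ref{tau} shows that no other entire tau function can produce them either, since they are neither patterns in rigid motion nor line waves.

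\section{Summary and discussion}\label{s5}

We have shown that the exact solutions of the extended $(2+1)d$ Boussinesq equation are governed by the single number $\alpha(\alpha+4)$. When it vanishes, the soliton, breather and semi-rational formulas hold with no coplanarity condition. When it does not, every meromorphic solution is constant along a fixed direction or has the elementary form (ii) of Theorem~\ref{main}. The formulas then hold exactly for coplanar wave vectors. The regular rational solutions are the line RWs and lumps \eqref{ratsol}, whose directions and velocities are given by \eqref{RW} and \eqref{lump}.

The reduction to eq.~\eqref{nf} used only the nondegeneracy of the binary form $q(0,Q,\Omega)$. Theorems~\ref{main} and \ref{tau} therefore hold for every equation of the form \eqref{equ} whose quadratic form $q$ has this property. This includes Johnson's equation \cite{Johnson},
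\[
u_{tt}-u_{xx}-u_{yy}+3(u^2)_{xx}-u_{xxxx}=0,
\]
after the substitution $u\to-u$. It also includes the non-integrable three-variable KP and Boussinesq equations of Ref.~\cite{Pekcan}.

Our results say nothing about solutions that do not extend meromorphically to $\CC^3$. We have also not solved the equations for the coefficients in alternative (ii) when vertical poles are present. That problem includes the description of all meromorphic solutions of $A_{yt}+36A^2=0$. It does not affect the solutions obtained from entire tau functions.

\end{document}
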